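# Exactly Thermal Correlations from Bipartite Entanglement in Interacting Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quench that separates two lattice layers prepared in their ground state with an on-site interlayer coupling. It is known to give approximately thermal correlations when the layers are free and the initial gap is large. We prove that the correlations can be exactly thermal, and that solvability is not needed. Let the first layer carry any translation-invariant few-body Hamiltonian of spins 1/2 or fermions, in any dimension. For all temperatures and couplings above a volume-independent threshold, we construct a quasi-local Hamiltonian for the second layer such that the gapped ground state reduces exactly to the Gibbs state of the first. A mistuned second layer changes the correlations by at most a constant times the mistuning divided by the gap, uniformly in time and volume. Counter-examples show that a gap is neither sufficient nor necessary for thermal correlations.

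## I. Introduction

Ultracold gases are isolated well enough to retain a memory of their preparation for long times [1]. For integrable systems this memory is usually described by a generalized Gibbs ensemble [2]. It is then natural to ask which preparations give ordinary thermal correlations, whatever the subsequent dynamics conserves.

Chung, Iucci and Cazalilla [3] identified one such preparation, thereby explaining a numerical observation of Ref. [4]. Two sets of free modes are entangled by a coupling Δ, which is then switched off. If Δ opens a large gap, the asymptotic correlations are close to thermal ones at temperature Δ/2. A gapless Luttinger model behaves differently, which suggested that the gap is the deciding feature. Behind this result is the proportionality between the entanglement Hamiltonian and the subsystem Hamiltonian. For interacting systems, that relation has been obtained from conformal field theory [5] and from first-order perturbation theory [6,7]. It fails at second order for the Heisenberg ladder [7].

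A related line of work seeks a parent Hamiltonian for the thermofield double state. Two copies of a system with a simple coupling give an approximation to it [8,9]. Khor, LiTenn, Sasieta and Swingle [10] recently found that with on-site couplings the fidelity decays exponentially with the volume, and they proposed a nonlocal penalty term as a remedy. Exact parent Hamiltonians are also known [9,11–13], and some are provably gapped at high temperature [14]. For a general interacting system, however, they couple the copies through extended many-body terms that depend on the system and on the temperature.

Here we show that an exact result is possible with the bare on-site coupling and without modifying the layer of interest. All corrections can be placed inside the layer that is discarded. We also control the error, for all times, when those corrections are truncated or omitted.

We begin with the set-up. Each of the layers A and B is a periodic lattice with $N=L^d$ sites and $m$ modes per site. The modes are either spins 1/2 or Majorana fermions (then $m$ is even). The initial state is the ground state of $H_0=H_A+H_B+\Delta V$, with Δ > 0 and

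$$
V=\sum_j\Big(\mathbf S^A_j\cdot\mathbf S^B_j+\tfrac34\Big)
\quad\text{or}\quad
V=\sum_j\big(a_j^\dagger b_j+b_j^\dagger a_j+1\big). \tag{1}
$$

The second sum runs over complex fermions and is the tunneling term of Ref. [3]. At $t=0$ the coupling is removed.

A *generator* $g$ is a Pauli matrix or a Majorana operator of layer A. A *string* $P$ is a product of generators on distinct modes, with a phase that makes it Hermitian. Its *weight* $\ell(P)$ is the number of these modes. The strings are an orthonormal basis for the normalized trace τ, and we write $X=\sum_P X_PP$.

The ground state Ω of $V$ is a product of maximally entangled pairs. Hence $X\mapsto X\Omega$ identifies operators on A with states of the bilayer. In this language

$$
H_0X=HX+XW+\Delta\,VX,\qquad VP=\ell(P)\,P. \tag{2}
$$

The second relation can be checked on a single rung; it is the operator-size representation of Ref. [15]. Here $H=H_A$, and $W$ is defined by $W\Omega=H_B\Omega$. One obtains $W$ from $H_B$ by $\boldsymbol\sigma^B\to-\boldsymbol\sigma$, or by the particle-hole map under which $b_x^\dagger b_y\to\delta_{xy}-a_x^\dagger a_y$. These maps preserve Hermiticity, range and weight. If $M$ is the ground state, then $\rho_A=MM^\dagger/\tau(MM^\dagger)$, with density matrices normalized by τ.

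An *interaction* is a traceless, translation-invariant operator, which for fermions must be even. We use the norms

$$
|X|_\mu=\sum_P|X_P|\,e^{\mu\ell(P)},\qquad \|Y\|_\mu=\frac{|VY|_\mu}{N}, \tag{3}
$$

and abbreviate $|X|=|X|_0$ and $\|Y\|=\|Y\|_1$. Throughout, $H\neq0$ is a Hermitian interaction whose strings have weight at most $k$, and $J=|H|/N$ is its energy scale. Its Gibbs state is $\rho_\beta=e^{-\beta H}/\tau(e^{-\beta H})$. The positive constants $c$ and $C$ depend only on $k$ and $m$.

**Theorem.** *There are $c$ and $C$ such that the following holds whenever $J/\Delta\le c$ and $|\beta|J\le c$.*

*(a) There is a Hermitian interaction $W_*=\sum_{n\ge1}W^{(n)}$ for which $H_0$ has a unique ground state, a gap of at least Δ/2, and*

$$
\rho_A=\rho_\beta . \tag{4}
$$

*Each string of $W^{(n)}$ lies in a connected union of the supports of at most $n$ strings of $H$. The series converges geometrically, with*

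$$
W^{(1)}=\frac{\beta\Delta}{2}\,VH-H,\qquad
\|W^{(n)}\|\le CJ(1+|\beta|\Delta)\,(C|\beta|J)^{n-1}. \tag{5}
$$

*(b) Let $W$ be any Hermitian interaction with $\delta=\|W-W_*\|/\Delta\le c$. The ground state is again unique, with a gap of at least Δ/2. For all times $t$ and every Hermitian observable $O$ of layer A,*

$$
D\big(\rho_A(t)\,\|\,\rho_\beta\big)\le CN\delta^2,\qquad
\big|\langle O(t)\rangle-\langle O\rangle_\beta\big|\le C\delta\,|VO|_1 , \tag{6}
$$

*where $D$ is the relative entropy.*

Thus the entanglement Hamiltonian in (a) is exactly $\beta H$, up to a constant. If $H$ has range $R$, then $W^{(n)}$ has range at most $nR$, so the couplings of layer B decay exponentially. The temperature can be chosen independently of the gap. The second bound in (6) does not depend on time, on volume, or on the distances between the points of a correlation function.

Part (a) is derived in Section II and part (b) in Section III. Section IV gives examples and Section V gives counter-examples. Section VI discusses the scope of the results. Two estimates are proved in the appendices.

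## II. Exactly thermal correlations

We first need a way to recognize a ground state. We use a similarity transformation together with $\ell^1$ estimates, in the spirit of Kirkwood and Thomas [16].

For any operator $X$ and any interaction $Y$,

$$
|[X,Y]|_\mu\le 2\,|VX|_\mu\,\|Y\|_\mu . \tag{7}
$$

Indeed, only overlapping strings contribute, and translation invariance gives $\sum_{Q\ni j}|Y_Q|e^{\mu\ell(Q)}\le\|Y\|_\mu$ for each mode $j$.

Let $X^\natural=X$ for spins. For fermions, let $X^\natural$ be $X$ with the sign of its odd part reversed. Evaluating both sides on strings shows that

$$
VX=\kappa\sum_g\big(X-gX^\natural g\big), \tag{8}
$$

with κ = 1/4 for spins and κ = 1/2 for fermions. In both cases $\kappa\sum_g1\le mN$.

Let $M$ be invertible, translation invariant and, for fermions, even. Define $\hat X=M^{-1}XM$, $R_g=\hat g-g$, and

$$
Z=\kappa\sum_gR_g\,g,\qquad
\mathcal KX=\kappa\sum_g\big(R_gX^\natural-XR_g\big)g . \tag{9}
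$$

A string of $R_g$ contributes to $\mathcal KP$ only if it overlaps $P$. By translation covariance, $\sum_g\sum_{Q\ni j}|(R_g)_Q|\le N^{-1}\sum_g|VR_g|$ for each mode $j$. Hence

$$
|\mathcal KX|\le 2m\,\max_g|VR_g|\;|VX| . \tag{10}
$$

Equation (8) gives $M^{-1}(VM)=-Z$. The eigenvalue equation $H_0M=EM$ is therefore equivalent to

$$
\hat H+W-\Delta Z=E . \tag{11}
$$

When this holds, eliminating $W$ gives, for every $X$,

$$
M^{-1}(H_0-E)(MX)=\Delta\,VX+[\hat H,X]-\Delta\,\mathcal KX . \tag{12}
$$

Suppose in addition that $W$ is Hermitian and that

$$
2\|\hat H\|_0+2m\Delta\max_g|VR_g|\le\Delta/2 . \tag{13}
$$

The map (12) is similar to a Hermitian operator, so it is diagonalizable with real spectrum. Let $X$ be an eigenvector with eigenvalue λ that is not a multiple of the identity. Taking traceless parts and using (7), (10) and (13), we find

$$
\sum_{P\ne1}|\Delta\ell(P)-\lambda|\,|X_P|\le\frac\Delta2\sum_{P\neq1}\ell(P)\,|X_P| .
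$$

This is impossible if λ < Δ/2. Thus (11) and (13) imply that $M$ is the unique ground state and that the gap is at least Δ/2.

We can now read (11) as a definition of $W$. Every matrix $M=e^{-\beta H/2}U$ with $U$ unitary gives $\rho_A=\rho_\beta$, and it makes $\hat H=U^\dagger HU$ Hermitian. The difficulty is to make $Z$ Hermitian as well. The thermofield double, $U=1$, generally fails: at order $\beta^2$, its $Z$ has an anti-Hermitian part proportional to $[H,VH]$. The freedom to rotate an auxiliary system is familiar from finite-temperature numerics [17]. We use it to cancel this obstruction to all orders.

Consider a path with $M(0)=1$ and $M'(\zeta)=M(\zeta)Y(\zeta)$, where $Y(\zeta)$ is an interaction. From (8) and (9),

$$
\hat X'=[\hat X,Y],\qquad Z'=-VY+\mathcal KY . \tag{14}
$$

Write $X^\circ=X-\tau(X)$ and $\operatorname{Im}X=(X-X^\dagger)/2i$. For real ζ we require

$$
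Y=-\frac\beta2\hat H+iG,\qquad VG=(\operatorname{Im}\mathcal KY)^\circ , \tag{15}
$$

with $G$ a Hermitian interaction. Since $\mathcal K$ vanishes at ζ = 0 and $V$ is invertible on traceless operators, these equations determine the Taylor coefficients of $Y$ one after another.

Put $r=e^k$, $\eta_0=1/(100mk^2r)$ and $\eta=2k|\beta|J$. Appendix A shows that for $\eta\le\eta_0$ the series converge for $|\zeta|\le r$. It also shows that, for $|\zeta|\le1$,

$$
\|Y\|\le2r\eta,\qquad \max_g|VR_g|\le16k^2r\eta,\qquad \|\hat H\|_0\le2kJ . \tag{16}
$$

These bounds imply (13) as soon as $J\le\Delta/(25k)$.

The first equation in (15) says that $M'=-\frac\beta2HM+iMG$. Hence $M=e^{-\zeta\beta H/2}U$ with $U'=iUG$, and $U$ is unitary for real ζ. The second equation, together with (14), says that $\operatorname{Im}Z'$ is a multiple of the identity. Since $Z(0)=0$, the operator $Z^\circ$ is Hermitian. We set ζ = 1 and define

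$$
W_*=\Delta Z^\circ-\hat H . \tag{17}
$$

This is a Hermitian interaction, and (11) holds with $E=-\Delta\tau(Z)$. Therefore $M$ is the unique gapped ground state, and $MM^\dagger=e^{-\beta H}$.

Finally, let $Z_n$ and $\hat H_n$ be the Taylor coefficients in ζ, and put $W^{(n)}=\Delta Z_n^\circ-\hat H_{n-1}$. Since $Z_1=\beta\,VH/2$, we obtain the first formula in (5). The supports and norms of the higher terms are bounded at the end of Appendix A. This proves part (a).

## III. Nearly thermal correlations

To treat a mistuned layer we need the ground state for a general $W$, which we temporarily allow to be non-Hermitian. Let $W_{[n]}$ collect its strings with $k(n-1)<\ell(P)\le kn$, and put $W(\zeta)=\sum_{n\ge1}\zeta^nW_{[n]}$. We ask that $\zeta\hat H+W(\zeta)-\Delta Z$ be a scalar along the path. It vanishes at ζ = 0, so by (14) it suffices to impose

$$
VY=\Big(\mathcal KY-\Delta^{-1}\big(\hat H+\zeta[\hat H,Y]+W'(\zeta)\big)\Big)^\circ . \tag{18}
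$$

Appendix A proves convergence and the bounds (16) for this recursion too, now with $\eta=(2kJ+\|W\|)/|\Delta|\le\eta_0$. The solution is analytic in $W$ and in 1/Δ. For Hermitian $W$ and Δ > 0, the matrix $M(1)$ satisfies (11) and (13). It is therefore the unique gapped ground state.

We say that an operator $S$ has *size* at most θ if $S=S(1)$, where $S(0)=1$, $S'(s)=S(s)Y(s)$, and $Y(s)$ is a piecewise continuous family of interactions with $\int_0^1\|Y(s)\|\,ds\le\theta$. Concatenating paths shows that sizes add under multiplication. Replacing $Y(s)$ by $Y(1-s)^\dagger$ shows that they are preserved by the adjoint.

Appendix B shows that, if $S$ has size at most 1/10, then

$$
\tau(S)\neq0,\qquad |\tau(SX)|\le|X|\,|\tau(S)|,\qquad |\log\tau(S)|\le N/10 . \tag{19}
$$

The logarithm is continued along the path. It is analytic in any parameter on which the path depends analytically.

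We now prove (6), assuming δ > 0. By (5), we can choose $c$ so small that

$$
(2kJ+\|W_*\|)/\Delta\le\eta_0/2,\qquad |\beta|\,\|H\|\le1/50,\qquad z_0:=\eta_0/(2\delta)\ge2 .
$$

For complex $|z|\le z_0$, let $M_z$ be the solution of (18) at ζ = 1 for the interaction $W_*+z(W-W_*)$. By (16), its size is at most $2r\eta_0\le1/50$. The product $S_z=M_zM_{\bar z}^\dagger$ is analytic in $z$. By (19), the function

$$
\Phi(z)=\log\tau\big(S_z^2e^{\beta H}\big)-2\log\tau(S_z)+\log\tau\big(e^{-\beta H}\big) \tag{20}
$$

is analytic in this disk and satisfies $|\Phi(z)-\Phi(0)|\le N$.

For real $z$, Φ is a logarithm of $\tau(\rho_z^2\rho_\beta^{-1})$, where $\rho_z=S_z/\tau(S_z)$. Jensen's inequality, applied in the eigenbases of the two states, gives

$$
0\le D(\rho_z\|\rho_\beta)\le\log\tau(\rho_z^2\rho_\beta^{-1}).
$$

At $z=0$, part (a) gives $\rho_z=\rho_\beta$. Thus $\Phi(z)-\Phi(0)$ is real and nonnegative on the real axis, so its zero at the origin is at least double. The Schwarz lemma yields

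$$
D(\rho_A\|\rho_\beta)\le\Phi(1)-\Phi(0)\le N/z_0^2\le CN\delta^2 .
$$

After the quench, $\rho_A(t)=e^{-iHt}\rho_Ae^{iHt}$, while $\rho_\beta$ is stationary. The relative entropy is therefore constant in time, which proves the first bound in (6).

We pass to observables by the standard entropy method (see, e.g., Ref. [18]). Odd fermionic operators have zero mean in both states. We may thus take $O$ even and traceless, with $|VO|_1=1$. The sum $\bar O$ of its $N$ translates has $\|\bar O\|\le1$. By (19), the function $\Psi(u)=\log\tau(e^{-\beta H+u\bar O})$ is analytic and bounded by $N/10$ for $|u|\le1/20$.

Both states are translation invariant. For real $|u|\le1/40$, the Gibbs variational principle and Cauchy's estimate give

$$
uN\langle O(t)\rangle\le D(\rho_A(t)\|\rho_\beta)+\Psi(u)-\Psi(0)
\le CN\delta^2+uN\langle O\rangle_\beta+CNu^2 .
$$

The choices $u=\pm\delta$ complete the proof of part (b).

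## IV. Examples

Let us first fix both layers and take Δ large, as in Ref. [3]. Define

$$
K=2V^{-1}(H+W). \tag{21}
$$

The operator $K/\Delta$ is the first-order entanglement Hamiltonian of Refs. [6,7]. If $K=bH$ for a real number $b$, then $W$ equals $W^{(1)}$ at $\beta=b/\Delta$. Equations (5) and (6) give

$$
\sup_t\big|\langle O(t)\rangle-\langle O\rangle_{b/\Delta}\big|
\le C|b|(1+|b|)\,(J/\Delta)^2\,|VO|_1 . \tag{22}
$$

The leading thermal correlations are of order $J/\Delta$, so the error is smaller by a full order.

For free fermions with opposite dispersions, $W=H$ and all weights equal two. Then $b=2$, and we recover the temperature Δ/2 of Ref. [3]. The same holds for two identical spin layers with arbitrary two-spin exchange. Thus (22) applies without tuning to XXZ chains, to frustrated chains, and to Heisenberg bilayers in any dimension.

Every other $H$ reaches the temperature Δ/2, with the accuracy (22), through the choice $W=VH-H$. This has the same range as $H$. For interacting fermions with $H=H_2+H_4$, where the subscript is the weight, the choice is $W=H_2+3H_4$. For spins with two-spin exchange and a field, it consists in omitting the field from layer B.

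Higher accuracy costs only a longer range. Keeping $W^{(1)},\dots,W^{(n)}$ gives range at most $nR$ and $\delta\le C(C|\beta|J)^n$. By (6) and Pinsker's inequality, the whole state $\rho_A(t)$ is then within trace distance $C\sqrt N\,(C|\beta|J)^n$ of $\rho_\beta$. Couplings of range $O(\log N)$ inside layer B therefore suffice for global accuracy.

For free fermions, an exact partner can be written in closed form. Given a dispersion $\varepsilon_A(q)$, take

$$
\varepsilon_B(q)=\varepsilon_A(q)-2\Delta\sinh\big(\beta\varepsilon_A(q)/2\big). \tag{23}
$$

If β ≥ 0 and $\Delta>\max|\varepsilon_A|$, then $\varepsilon_A\varepsilon_B<\Delta^2$, so exactly the lower band is filled. With $\xi=(\varepsilon_A-\varepsilon_B)/2$, the occupations are

$$
\langle a_q^\dagger a_q\rangle=\frac12\Big(1-\frac{\xi}{\sqrt{\xi^2+\Delta^2}}\Big)=\frac1{e^{\beta\varepsilon_A(q)}+1}.
$$

The state is Gaussian, so in this case (4) holds at every positive temperature.

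## V. Counter-examples

We first show that a large gap does not guarantee thermal correlations. For fixed $H$ and $W$, Eq. (18) gives $M=1-K/(2\Delta)+\cdots$. By (19), the ground-state expectation of $O$ extends analytically to a disk in 1/Δ whose radius is independent of $N$, and there it is bounded by $|O|$. The same is true of the thermal expectation as a function of β. Hence, uniformly in $N$,

$$
\begin{aligned}
\langle O\rangle&=\tau(O)-\tau(KO)/\Delta+\mathcal O(|O|\Delta^{-2}),\\
\langle O\rangle_\beta&=\tau(O)-\beta\,\tau(HO)+\mathcal O(|O|\beta^2).
\end{aligned} \tag{24}
$$

In particular, the condition $K=bH$ is also necessary for (22).

Take a transverse-field Ising chain with $L\ge5$ and $W=H$:

$$
H=\sum_j\big(\sigma^z_j\sigma^z_{j+1}+h\sigma^x_j\big),\qquad
K=\sum_j\big(2\sigma^z_j\sigma^z_{j+1}+4h\sigma^x_j\big).
$$

Direct commutation shows that $H$ conserves the well-known charge

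$$
Q=\sum_j\big(\sigma^x_j-\sigma^z_{j-1}\sigma^x_j\sigma^z_{j+1}
+h\sigma^z_j\sigma^z_{j+1}+h\sigma^y_j\sigma^y_{j+1}\big).
$$

The combination $\tilde Q=(1+h^2)Q-2hH$ satisfies $\tau(H\tilde Q)=0$ and $\tau(K\tilde Q)=2h(1-h^2)N$. The thermal energy is monotone in β, so by (24) the Gibbs state with the correct energy has $\beta=\mathcal O(1/\Delta)$. Therefore, at every time,

$$
\frac{\langle\tilde Q(t)\rangle-\langle\tilde Q\rangle_\beta}{N}
=-\frac{2h(1-h^2)}{\Delta}+\mathcal O(\Delta^{-2}). \tag{25}
$$

For $h\ne0,\pm1$, this discrepancy is of the same order as the thermal correlations themselves, however large the gap.

The case $h=0$ shows that the exponent in (22) cannot be improved. Up to normalization, $M=1-H/\Delta+M_2/\Delta^2+\cdots$ with $VM_2=2(H^2)^\circ$. The string $\sigma^z_0\sigma^z_2$ has coefficient 2 in both $H^2$ and $M_2$. Thus

$$
\langle\sigma^z_0\sigma^z_2\rangle=6/\Delta^2+\mathcal O(\Delta^{-3}),
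$$

and this quantity is conserved. The Gibbs state at $\beta=2/\Delta+\mathcal O(\Delta^{-2})$ gives $4/\Delta^2+\mathcal O(\Delta^{-3})$ instead.

We next show that a gap is not necessary. Let $H$ be a spin Hamiltonian whose strings commute, and let $H_g$ be the sum of its terms that anticommute with $g$. Then $|H_g|\le kJ$. For any real β, take

$$
M=e^{-\beta H/2},\qquad W=-H+\frac\Delta4\sum_g\big(e^{\beta H_g}-1\big), \tag{26}
$$

where we have kept an additive constant in $W$. This is a variant of the known parent Hamiltonians for classical and commuting models [19]. It has finite range whenever $H$ does.

Write $X=FM$ and $\|X\|_{\rm HS}^2=\tau(X^\dagger X)$. Since $gH_gg=-H_g$ and $Me^{\beta H_g/2}$ commutes with $g$, Eqs. (2) and (8) give

$$
\tau(X^\dagger H_0X)=\tau(X^\dagger[H,X])
+\frac\Delta8\sum_g\big\|[g,F]Me^{\beta H_g/2}\big\|_{\rm HS}^2 . \tag{27}
$$

Let $\mathcal E=\sum_g\|[g,F]M\|_{\rm HS}^2$. The last term in (27) lies between $e^{-k|\beta|J}\Delta\mathcal E/8$ and $e^{k|\beta|J}\Delta\mathcal E/8$.

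For the first term, let $P$ be a string of $H$, and split $X$ into parts that commute and anticommute with $P$. This gives $|\tau(X^\dagger[P,X])|\le\frac12\|[P,F]M\|_{\rm HS}^2$. Now expand $[P,F]$ by the Leibniz rule, and use that $M^{-1}gM$ has operator norm at most $e^{k|\beta|J}$. The result is

$$
|\tau(X^\dagger[H,X])|\le\tfrac12k^2J\,e^{2k(k-1)|\beta|J}\,\mathcal E .
$$

For $\Delta\ge8k^2Je^{2k^2|\beta|J}$, the form (27) is therefore bounded above and below by positive, $N$-independent multiples of $\mathcal E$. It vanishes only for scalar $F$. So $M$ is the unique ground state, and (4) holds at every temperature for this class.

Now take the two-dimensional Ising ferromagnet below its critical temperature, and $F=\sum_j\sigma^z_j$. The state $FM$ is orthogonal to $M$. Its energy is at most a constant times $N/\langle F^2\rangle_\beta$, which is $\mathcal O(1/N)$ by long-range order. The gap of $H_0$ closes, yet the correlations after the quench are exactly thermal.

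## VI. Discussion and conclusion

The thermal correlations found here do not come from relaxation. They are present in layer A from the start, and conservation of the relative entropy keeps them in place. This is why neither integrability nor eigenstate thermalization enters the argument.

At $W=W_*$, every equilibrium identity holds within layer A, including the fluctuation-dissipation theorem. This is consistent with the doubled energy fluctuations found in Ref. [3], which involve both subsystems. For example, in the state Ω with $W=H$, the total energy has variance $4\tau(H^2)$, whereas independent layers would give $2\tau(H^2)$.

The results have limits. They concern observables of one layer, and we do not prove that correlations between the layers decay. They assume translation invariance and preparation in the ground state. For general $H$ the temperature must exceed a constant times $J$, and our constants are far from optimal. We removed this restriction only for free fermions and for commuting spin Hamiltonians. Whether (15) can be continued down to the first thermal phase transition remains open.

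In summary, an on-site coupling can entangle an interacting layer with a suitable partner so that its reduced state is exactly a Gibbs state. The relation between the two layer Hamiltonians decides whether the correlations are thermal. The gap controls, through (6), how sensitive they are to errors in that relation.

## Appendix A: Convergence of the series

We use the method of majorants. Write $Y=\sum Y_n\zeta^n$, $\hat P=\sum P_n\zeta^n$ and $\mathcal K=\sum_{a\ge1}\mathcal K_a\zeta^a$. By (14),

$$
(n+1)P_{n+1}=\sum_{a+b=n}[P_a,Y_b]. \tag{A1}
$$

Thus $Y_0,\dots,Y_{n-1}$ determine $\hat H_a$ and $\mathcal K_a$ for $a\le n$. Equation (15) or (18) then determines the interaction $Y_n$.

The following three statements hold by simultaneous induction on $n$.

1. The strings of $Y_n$ have weight at most $k(n+1)$.
2. If $\ell(P)\le k$, the strings of $P_n$ have weight at most $k(n+1)$.
3. For a generator $g$ and $n\ge1$, each string of $g_n$, together with the mode of $g$, involves at most $kn$ modes.

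Indeed, a commutator is supported in the union of two overlapping supports, while $V^{-1}$ and Im do not enlarge supports. In (A1), the term $[g,Y_n]$ involves only strings of $Y_n$ that contain the mode of $g$, which yields statement 3. That statement ensures that the final factor $g$ in (9) costs no additional mode.

For the recursion (15), the same induction holds with "at most $kj$ modes" replaced by "contained in a connected union of at most $j$ supports of strings of $H$."

Define

$$
y_n=\|Y_n\|_0,\qquad p_n=k(n+1)\max_{1\le\ell(P)\le k}|P_n| .
$$

Then $p_0=k$, $|VP_n|\le p_n$ and $\|\hat H_n\|_0\le Jp_n$. The argument for (10) gives $|\mathcal K_aX|\le2mp_a|VX|$.

Let $y(\zeta)$ and $p(\zeta)$ be the generating series, and let $\preceq$ denote inequality of all coefficients. Equations (7) and (A1), and either recursion, give

$$
p\preceq k+4k\zeta\,py,\qquad
y\preceq2m(p-k)y+2\epsilon\zeta\,py+\epsilon p+f . \tag{A2}
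$$

For (15), we have $\epsilon=|\beta|J$ and $f=0$. For (18), we have $\epsilon=J/|\Delta|$ and

$$
f(\zeta)=\sum_{n\ge1} n\zeta^{n-1}\frac{|W_{[n]}|}{N|\Delta|}.
$$

A string of $W_{[n]}$ satisfies $nr^{n-1}\le\ell(P)e^{\ell(P)}$, so $f(r)\le\|W\|/|\Delta|$. In both cases $2k\epsilon+f(r)\le\eta$.

Let $p^{(n)}$ and $y^{(n)}$ be the partial sums through order $n$, evaluated at ζ = $r$. We claim that $p^{(n)}\le2k$ and $y^{(n)}\le2\eta$. This holds for $n=0$. If it holds for $n-1$, then (A2) and $\eta\le\eta_0$ give

$$
p^{(n)}-k\le16k^2r\eta\le k,\qquad
y^{(n)}\le2\eta\,\big(32mk^2r\eta+2r\eta\big)+\eta\le2\eta .
$$

Hence

$$
y(r)\le2\eta,\qquad p(r)-k\le16k^2r\eta\le k . \tag{A3}
$$

The series therefore converge uniformly for $|\zeta|\le r$. The linear equation $M'=MY$ has an invertible analytic solution, and the identities between Taylor series become identities between operators. Since $\|Y_n\|\le r^{n+1}y_n$, the bounds (A3) imply (16). In (18), each $Y_n$ is a polynomial in $W$ and 1/Δ, so uniform convergence also gives the analyticity used in Section III.

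It remains to bound $W^{(n)}$. The operators $Z_n=\kappa\sum_gg_ng$ and $\hat H_{n-1}$ have the support property stated in the theorem, and weight at most $kn$. At $\beta=\beta_0:=\eta_0/(2kJ)$, Eqs. (14) and (A3) give

$$
\|Z_n^\circ\|\le kr^n\Big(y_{n-1}+2m\sum_{a=1}^{n-1}p_ay_{n-1-a}\Big)\le C,\qquad
\|\hat H_{n-1}\|\le r^nJp_{n-1}\le CJ .
$$

By (15) and (A1), these two operators are homogeneous in β, of degrees $n$ and $n-1$ respectively. Rescaling from $\beta_0$ to β proves (5).

## Appendix B: Traces of ordered exponentials

Let $S$ have size at most $\theta\le1/10$. The $n$th term of the Dyson series for $S^{-1}gS$ is a time-ordered integral of $n$ nested commutators. We estimate it with (7), lowering μ from 1 to 0 in $n$ equal steps and using $|VX|_{\mu-1/n}\le(n/e)|X|_\mu$. Since $|g|_1=e$, its norm is at most

$$
e\,(2n\theta/e)^n/n!\le e\,(2\theta)^n .
$$

Summing over $n\ge1$ gives $gS=S(g+R_g)$ with $|R_g|\le e/4<1$.

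Let $P\ne1$ be a string. If it is an odd fermionic string, then $\tau(SP)=0$. Otherwise there is a generator with $gPg=-P$, and

$$
\tau(SP)=-\tau(gSgP)=-\tau(SP)-\tau(SR_g\,gP).
$$

Therefore $|\tau(SP)|\le\frac12\max_Q|\tau(SQ)|$, where $Q$ runs over all strings. This maximum is positive because $S\neq0$, so it is attained at $Q=1$. The first two statements in (19) follow.

They also hold at every intermediate point $S(s)$ of the path. We may thus write

$$
\log\tau(S)=\int_0^1\frac{\tau\big(S(s)Y(s)\big)}{\tau\big(S(s)\big)}\,ds .
$$

The integrand is bounded by $|Y(s)|\le N\|Y(s)\|$, which gives the last statement in (19). The formula also shows the analytic dependence on parameters.
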